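\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Symmetry breaking in a 3D quantum jellium]{Translation symmetry breaking
in a three-dimensional quantum jellium of coupled wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider electrons and holes moving on a checkerboard of parallel wires in
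$\R^3$, with a uniform neutralizing background on each wire. The particles
interact through the three-dimensional Coulomb potential, and the Hamiltonian
commutes with all translations along the wires. We prove that at low density the
ground state breaks this continuous symmetry. The positions of particles on
arbitrarily distant wires are locked together, and the thermodynamic limit has
phases with a non-constant one-particle density. The result covers fermions with
spin as well as bosons, and it allows the coupling between the wires to be
exponentially small in a power of the Wigner--Seitz parameter.

\medskip\noindent
Keywords: Wigner crystal, jellium, quantum wires, translation symmetry breaking,
reflection positivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wigner \cite{Wig34} argued in 1934 that a dilute gas of electrons in a uniform
positive background should freeze, because its Coulomb energy outweighs its
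kinetic energy. The Hamiltonian of this jellium commutes with translations, so
freezing requires the spontaneous breaking of a continuous symmetry. We ask
whether this can be proved for quantum particles with the physical potential
$1/r$. Our setting is a three-dimensional array of parallel wires that carry
electrons and holes in alternation, an idealization of a charge-transfer salt or
of a bundle of $n$- and $p$-doped nanotubes.

Crystallization is well understood for the one-dimensional Coulomb potential
$-|x|$. The classical gas was treated in \cite{Kun74,BL75,AM80,AGL01}, and its
quasi-one-dimensional version in \cite{AJJ10}. The quantum gas was treated by
Brascamp and Lieb \cite{BL75} at low density and by Jansen and Jung \cite{JJ14} at
all densities. Pei \cite{Pei26} recently obtained positional order for the
classical gas with potential $-|x|^a$, $0<a<1$. All of these proofs use the growth
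of the potential at infinity. For decaying potentials, the recent progress
concerns classical energy minimizers, where there are no fluctuations: proofs that
the triangular lattice is optimal in the plane have been announced in
\cite{OAI26,MS26}. See \cite{BlL15} for a survey of earlier results.

With the potential $1/r$, a single quantum wire is not expected to crystallize.
Schulz \cite{Sch93} predicted that zero-point motion leaves only a slowly decaying
remnant of order, and bosonization suggests that true order is restored by the
coupling to other wires; see \cite{SY17} for arrays of like charges. We know of no
published proof that a quantum system with three-dimensional Coulomb forces breaks
a continuous translation symmetry.

In this work we give such a proof. Let $r_s$ be the mean spacing along a wire in
units of the Bohr radius, and let $D$ be the distance between wires in units of
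that spacing. We show that the ground state breaks translation symmetry whenever
\begin{equation}\label{eq:range}
 1\le D\le c\,r_s^{1/4},
\end{equation}
where $c>0$ is an absolute constant. Two lattices of charges on adjacent wires are
coupled with a strength of about $e^{-2\pi D}$ per particle, whereas the zero-point
energy is of order $r_s^{-1/2}$. At the upper end of \eqref{eq:range}, the coupling
that produces the order is therefore smaller than any power of the zero-point
energy.

Our main tool is reflection positivity, in the planes midway between the wires.
We take the infrared method from \cite{FSS76,DLS78}, its ground state version from
\cite{KLS88}, and the combination of reflection with charge conjugation from the
work of Fr\"ohlich, Israel, Lieb and Simon on lattice Coulomb systems \cite{FILS}.
The method has been used to prove charge density waves on a lattice, where the
broken translation symmetry is discrete \cite{MP99}. Here it is applied across the
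wires to break a symmetry along them, a direction in which no reflection positivity
is used. The usual comparison with a sum rule would need the coupling to dominate
the zero-point energy. To reach \eqref{eq:range} we apply the infrared bound twice.
At long wavelengths it shows that all wires follow one common profile, up to a
constant shift on each wire, over an exponentially long distance. We then localize
this profile and apply the bound again, at the lattice wavelength, to show that the
shifts agree.

The result falls short of Wigner's conjecture in several ways. The particles are
confined to wires. Electrons and holes must have the same mass and density, and
arrays of electrons alone are not covered. We work at zero temperature. Finally, we
prove that the particles localize near sites which are locally almost equidistant,
but not that these sites are exactly periodic along the entire wire.

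Section~\ref{sec:model} defines the model and states the results.
Section~\ref{sec:tools} establishes the infrared bound and an estimate of local
order. The theorems are proved in Sections~\ref{sec:sb} and~\ref{sec:rdm}, and the
appendix evaluates some lattice sums.

\section{Model and results}\label{sec:model}

Fix $D\ge1$, an integer $N\ge2$ and an even integer $L\ge4$. Let
$\Lambda=(\Z/L\Z)^2$ and $\sigma_w=(-1)^{w_1+w_2}$. The wire with label
$w\in\Lambda$ is a copy of $\R/N\Z$ at transverse position $Dw$. It carries $N$
particles of charge $\sigma_w$, at positions $x_{w,1},\dots,x_{w,N}$, and a
background of constant charge density $-\sigma_w$. Thus the unit of length is the
mean spacing. We repeat the configuration periodically in all three directions and
write $\xi_w$ for the counting measure on $\R$ of the particles of wire $w$. Put
\[
 \hat\xi_w(k)=\sum_{j=1}^Ne^{-ikx_{w,j}},\qquad k\in\tfrac{2\pi}N\Z .
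\]
All sums over $k$ run over this set.

Within a wire we allow the Coulomb potential to be softened at short distances.
Let $0\le d\le1/8$ and let $v$ be an even measurable function such that
\begin{equation}\label{eq:v}
 v(x)=1/|x|\quad\text{for }|x|\ge d,\qquad
 1/d\le v(x)\le 1/|x|\quad\text{for }0<|x|<d .
\end{equation}
The choice $d=0$ gives the pure Coulomb potential. If $v$ is bounded, particles can
pass each other and their spins are coupled by exchange. Let
$v^{\per}(x)=v(x)+\sum_{m\ne0}\bigl(v(x+mN)-|mN|^{-1}\bigr)$. The Fourier transform
of $x\mapsto(x^2+r^2)^{-1/2}$ is the Bessel function $2K_0(|k|r)$, and the
backgrounds cancel the mode $k=0$. So, up to a constant, the Coulomb energy of one
periodic cell is
\begin{multline}\label{eq:U}
 U=\sum_{w\in\Lambda}\sum_{i<j}v^{\per}(x_{w,i}-x_{w,j})\\
 +\frac1{2N}\sum_{k\ne0}\sum_{w\in\Lambda}\sum_{n\in\Z^2\setminus\{0\}}
 2\sigma_nK_0(|k|D|n|)\,\hat\xi_w(k)\overline{\hat\xi_{w+n}(k)} .
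\end{multline}

Let $\Hi_N$ be the Hilbert space of $N$ fermions on $\R/N\Z$ with any fixed number
of spin states. Everything below holds equally for bosons. The Hamiltonian
\[
 H=-\frac{\eps^2}2\sum_{w,j}\frac{\partial^2}{\partial x_{w,j}^2}+U,
 \qquad \eps=r_s^{-1/2},
\]
acts on $\bigotimes_{w\in\Lambda}\Hi_N$ and is defined by its quadratic form. It is
bounded below and has compact resolvent. Let $E_0$ be its lowest eigenvalue,
$\Gamma$ the normalized projection onto the corresponding eigenspace, and
$\la A\ra=\Tr\Gamma A$. The state $\Gamma$ is invariant under translations of
$\Lambda$ and under simultaneous translations of all particles along the wires.
Throughout, we assume $0<\eps\le1$ and write
\[
 \delta=D\sqrt\eps=D\,r_s^{-1/4}.
\]
The letters $C,c$ denote positive absolute constants, which may change from line to
line.

To describe where the particles sit, label the points of $\xi_w$ in increasing
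order by $j\in\Z$, and let $h_w$ be the piecewise linear function that takes the
value $j$ at the $j$-th point. This is the labelling field of Haldane \cite{Hal81}.
The phase
\[
 \zeta_w(x)=\exp\bigl(2\pi i\,h_w(x)\bigr)
\]
does not depend on where the labelling starts. If the particles occupy the lattice
$u+\Z$, then $\zeta_w(x)=e^{2\pi i(x-u)}$. In the state $\Gamma$ the variable
$\zeta_w(x)$ is uniformly distributed on the unit circle, by translation
invariance. For independent wires we would thus have
$\la|\zeta_w(x)-\zeta_{w'}(x)|\ra=4/\pi$.

\begin{theorem}[Long-range order]\label{thm:lro}
If $N,L\ge e^{20D}$, then for all $w,w'\in\Lambda$ and $x\in\R$,
\[
 \bigl\la\,|\zeta_w(x)-\zeta_{w'}(x)|\,\bigr\ra\le C\delta .
\]
\end{theorem}

For fixed $D$ the bound is of order $r_s^{-1/4}$, which is the amplitude of
zero-point motion in the harmonic approximation.

We now pass to the thermodynamic limit. The state $\Gamma$ induces a law for the
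family $(\xi_w)_{w\in\Z^2}$ of periodic counting measures. We use the vague
topology on each wire. Each $\xi_w$ has intensity one, so these laws are tight. Let
$\nu$ be any limit point as $N,L\to\infty$, and let $\E$ denote expectation under
$\nu$. The measure $\nu$ is invariant under the shifts $\tau_s$, $s\in\R$, along the
wires and under the transverse shifts $\Z^2$. Let $\cI$ be the $\sigma$-algebra of
$\Z^2$-invariant events. Conditioning on $\cI$ decomposes $\nu$ into
$\Z^2$-ergodic measures $\nu^\omega$, which we call \emph{phases}. The one-particle
density of a phase is the measure $m^\omega=\int\xi_w\dd\nu^\omega$; it is the same
on every wire. We abbreviate $\xi_w(f)=\int f\dd\xi_w$.

\begin{theorem}[Symmetry breaking: point processes]\label{thm:sb}
Every limit point $\nu$ has the following properties.
\begin{enumerate}
\item[(i)] There is an $\cI$-measurable $u\in\R/\Z$ such that, for every
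$\varphi\in C_c^\infty(\R)$ and every $w\in\Z^2$,
\[
 \E\Bigl|\xi_w(\varphi)-\sum_{j\in\Z}\varphi(u+j)\Bigr|\le C_\varphi\,\delta ,
\]
where $C_\varphi$ depends only on $\varphi$.
\item[(ii)] With probability at least $1-C\delta$, the phase $\nu^\omega$ satisfies
\[
 m^\omega\circ\tau_s\ne m^\omega\quad\text{and}\quad
 \nu^\omega\circ\tau_s\perp\nu^\omega\qquad\text{for all }0<|s|\le 3/4 .
\]
\end{enumerate}
\end{theorem}

Part (i) says that in a typical phase the particles near $x=0$, on all of the
infinitely many wires, sit close to one and the same lattice. Since $\nu$ is
stationary, this also holds near any other point $x$, with a shift $u$ that may
depend on $x$. The modulation therefore does not fade along the wires.

Our last result produces quantum states that break the symmetry. For a state
$\Gamma'$, write $\gamma(x;y)$ for the kernel of its one-particle reduced density
matrix on the wire $w=0$, summed over spin.

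\begin{theorem}[Symmetry breaking: quantum states]\label{thm:rdm}
There is an absolute constant $c_0>0$ such that the following holds if
$\delta\le c_0$. For all $N,L\ge e^{20D}$ there is a state $\Gamma'_{N,L}$, invariant
under the translations of $\Lambda$, with
\begin{equation}\label{eq:lowlying}
 \Tr\Gamma'_{N,L}H\le E_0+C\eps^2L^{-2}.
\end{equation}
Every sequence $N,L\to\infty$ has a subsequence along which the kernels
$\gamma(x;y)$ of these states converge locally uniformly, and for every such limit
the one-particle density $x\mapsto\gamma(x;x)$ is continuous and not constant.
\end{theorem}

Note that \eqref{eq:lowlying} bounds the total energy, not the energy per particle.
In the limit, no perturbation of $\Gamma'_{N,L}$ can lower its energy, and in this
sense the limit points are infinite-volume ground states. For fermions, weak-$*$
limit points on the algebra of even local observables exist by compactness. By
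Theorem~\ref{thm:rdm}, none of them is invariant under all translations along the
wires.

\section{Tools}\label{sec:tools}

We write $\hat f(k)=\int_\R f(x)e^{-ikx}\dd x$ and $f^{\per}=\sum_mf(\cdot+mN)$ for a
Schwartz function $f$. For an $N$-periodic function $F$ we write
$\hat F(k)=\int_0^NF(x)e^{-ikx}\dd x$ and $\xi_w[F]=\sum_{j=1}^NF(x_{w,j})$, so that
$\xi_w(f)=\xi_w[f^{\per}]$. A bar denotes the average over the wires, as in
$\bar\xi=L^{-2}\sum_w\xi_w$.

\subsection{Splitting the Coulomb energy}

Define
\begin{gather*}
 W(x)=\frac{2\pi}{D^2}\sum_{G\in\frac\pi D(2\Z+1)^2}\frac{e^{-|G||x|}}{|G|},
 \qquad R(x)=W(x)-\frac1{|x|},\\
 \cE(z,p)=\sum_{n\in\Z^2\setminus\{0\}}2\sigma_nK_0(z|n|)\bigl(\cos(p\cdot n)-1\bigr).
\end{gather*}
The function $W$ is the potential along a wire of a unit charge together with its
mirror images in grounded walls placed midway between the wires. It is decreasing
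and convex on $(0,\infty)$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:sums}
\begin{enumerate}
\item[(a)] We have $-4\le R\le0$. For $x>0$ we have $W(x)\le x^{-1}$,
$|W'(x)|\le x^{-2}$ and $W''(x)\le Cx^{-3}$. Moreover $W''\ge c$ on $[1/2,2]$.
\item[(b)] Let $\hat R(k)=\sum_{n\ne0}2\sigma_nK_0(|k|D|n|)$. Up to a constant,
\[
 v^{\per}(x)+\frac1N\sum_{k\ne0}\hat R(k)e^{ikx}=\sum_{m\in\Z}(v+R)(x+mN).
\]
\item[(c)] For $z>0$ and $p\in[-\pi,\pi]^2$,
\[
 c\,e^{-2z}|p|^2\le\cE(z,p)\le Cz^{-2}e^{-z/2}.
\]
\end{enumerate}
\end{lemma}

Set $J_k(n)=-2\sigma_nK_0(|k|D|n|)$ and
\begin{align}
 Q(\xi)&=\frac1{4N}\sum_{k\ne0}\sum_{w\in\Lambda}\sum_{n\ne0}J_k(n)\,
 \bigl|\hat\xi_w(k)-\hat\xi_{w+n}(k)\bigr|^2\label{eq:Q}\\
 &=\frac1{2NL^2}\sum_{k\ne0}\sum_p\cE(|k|D,p)\,
 \Bigl|\sum_{w\in\Lambda}e^{-ip\cdot w}\hat\xi_w(k)\Bigr|^2,\label{eq:Qp}
\end{align}
where $p$ runs over $\frac{2\pi}L\Z^2\cap(-\pi,\pi]^2$. Although $J_k$ changes sign,
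$Q\ge0$ by Lemma~\ref{lem:sums}(c). Expanding the square in \eqref{eq:Q} shows that
the second line of \eqref{eq:U} equals
$Q(\xi)+\frac1{2N}\sum_{w}\sum_{k\ne0}\hat R(k)|\hat\xi_w(k)|^2$. By
Lemma~\ref{lem:sums}(b), after changing $H$ by a constant,
\begin{equation}\label{eq:split}
\begin{gathered}
 H=\sum_{w\in\Lambda}H_w+Q(\xi),\\
 H_w=-\frac{\eps^2}2\sum_{j=1}^N\frac{\partial^2}{\partial x_{w,j}^2}
 +\sum_{j=1}^N\sum_{n\ge1}(v+R)(x_{w,j+n}-x_{w,j}).
\end{gathered}
\end{equation}
In the last sum the points of $\xi_w$ are labelled in increasing order. The
operators $H_w$ are identical copies of one single-wire Hamiltonian.

\subsection{Gaussian domination and the infrared bound}

For a family $\mu=(\mu_w)_{w\in\Lambda}$ of real $N$-periodic trigonometric
polynomials, let $H(\mu)=\sum_wH_w+Q(\xi+\mu)$, and let $E(\mu)$ be its lowest
eigenvalue. The proof of the next lemma follows \cite{FILS,KLS88}.

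\begin{lemma}[Gaussian domination]\label{lem:gd}
For every $\mu$ we have $E(\mu)\ge E_0$.
\end{lemma}

\begin{proof}
Let $\vartheta(w_1,w_2)=(1-w_1,w_2)$, $(\vartheta\xi)_w=\xi_{\vartheta w}$ and
$\Lambda_+=\{1\le w_1\le L/2\}$. Separating the cross terms in \eqref{eq:Q} gives
\[
 Q(\xi)=Q_+(\xi)+Q_+(\vartheta\xi)-\frac1N\sum_{k\ne0}\sum_{w,w'\in\Lambda_+}
 M_k(w,w')\re\bigl(\hat\xi_w(k)\overline{\hat\xi_{\vartheta w'}(k)}\bigr),
\]
where $Q_+(\xi)$ involves only the wires in $\Lambda_+$ and
$M_k(w,w')=\sum_{m\in\Z^2}J_k(w-\vartheta w'+Lm)$. We claim that the real symmetric
matrix $M_k$ is positive semidefinite. The reflection reverses charges, so
$-\sigma_{w-\vartheta w'}=\sigma_w\sigma_{w'}$. Use the formula
\[
 2K_0\bigl(|k|D\sqrt{a^2+b^2}\bigr)=\int_\R e^{-|a|\omega_q+iqb}\,
 \frac{\mathrm dq}{\omega_q},\qquad \omega_q=\sqrt{k^2D^2+q^2}.
\]
Sum over $m_2$ by Poisson's formula and over $m_1$ as a geometric series. With
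$a=w_1+w_1'-1\in[1,L-1]$, the result is
\[
 M_k(w,w')=\sigma_w\sigma_{w'}\frac{2\pi}L\sum_{q\in\frac{2\pi}L\Z}
 e^{iq(w_2-w_2')}\,\frac{e^{-a\omega_q}+e^{-(L-a)\omega_q}}
 {\omega_q(1-e^{-L\omega_q})}.
\]
This is a sum of kernels of the form $g(w)\overline{g(w')}$, which proves the claim.

Now use $\vartheta$ to identify the Hilbert space with
$\mathcal K\otimes\mathcal K$, where $\mathcal K=\bigotimes_{w\in\Lambda_+}\Hi_N$.
Taking square roots of the $M_k$, and real and imaginary parts of the Fourier
coefficients, we can write
\[
 H(\mu)=A\otimes1+1\otimes B-\sum_rS_r\otimes T_r .
\]
Here $A,B$ commute with complex conjugation, and $S_r,T_r$ are multiplications by
bounded real functions. The sum converges in norm, since $M_k$ decays exponentially
in $k$. The operators $A,S_r$ depend only on the restriction of $\mu$ to
$\Lambda_+$, and $B,T_r$ are the same functions of $\vartheta\mu$.

Choose a real normalized ground state of $H(\mu)$, with Schmidt decomposition
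$\Psi=\sum_as_a\,u_a\otimes v_a$, where $s_a>0$ and $u_a,v_a$ are real. Put
$\Psi^+=\sum_as_a\,u_a\otimes u_a$ and $\Psi^-=\sum_as_a\,v_a\otimes v_a$. Then
\begin{align*}
 (\Psi,S_r\otimes T_r\,\Psi)&=\sum_{a,b}s_as_b\,(u_a,S_ru_b)(v_a,T_rv_b)\\
 &\le\tfrac12(\Psi^+,S_r\otimes S_r\,\Psi^+)+\tfrac12(\Psi^-,T_r\otimes T_r\,\Psi^-).
\end{align*}
Also, $A\otimes1$ has the same expectation in $\Psi$ and $\Psi^+$, and $1\otimes B$
has the same expectation in $\Psi$ and $\Psi^-$. Hence
\begin{equation}\label{eq:reflect}
 E(\mu)\ge\tfrac12E(\mu^+)+\tfrac12E(\mu^-),
\end{equation}
where $\mu^\pm$ are the $\vartheta$-symmetric families that agree with $\mu$ on
$\Lambda_+$ and on its complement, respectively. The same inequality holds for the
reflection through the midpoint of any bond of $\Lambda$.

Consider the finitely many families with values in $\{\mu_w:w\in\Lambda\}$. Among
those that minimize $E$, take one with the fewest bonds joining unequal values. If
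it had such a bond, then by \eqref{eq:reflect} both reflections through that bond
would be minimizers, and one of them would have fewer such bonds. So the minimizer
is constant in $w$. A constant family does not change $Q$, and its energy is $E_0$.
\end{proof}

We need an infrared bound not only for the ground state, but for every state of low
energy. For an $N$-periodic trigonometric polynomial $F$, set
\[
 K(F)=\frac1N\sum_{k\ne0}e^{2|k|D}|\hat F(k)|^2 .
\]

\begin{prop}[Infrared bound]\label{prop:ir}
Let $\la\cdot\ra'$ be any state with finite excess energy $\Delta=\la H\ra'-E_0$.
Then
\[
 \frac1{L^2}\sum_{w\in\Lambda}\bigl\la|\xi_w[F]-\bar\xi[F]|^2\bigr\ra'
 \le CK(F)\,\Delta\log L+C\eps\Bigl(K(F)\,\bigl\la\bar\xi[|F'|^2]\bigr\ra'\Bigr)^{1/2}.
\]
\end{prop}

\begin{proof}
We may assume that $F$ is real and not constant. Fix $p\ne0$, let $a(w)$ be
$\cos(p\cdot w)$ or $\sin(p\cdot w)$, and put
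\[
 A=\frac1L\sum_wa(w)\,\xi_w[F].
\]
Its gradient in all particle coordinates satisfies $|\nabla A|^2\le\bar\xi[|F'|^2]$.
Define $\mu$ by $\hat\mu_w(0)=0$ and
$\hat\mu_w(k)=a(w)\hat F(k)/(L\,\cE(|k|D,p))$ for $k\ne0$. Since $\sum_wa(w)=0$,
formula \eqref{eq:Qp} gives $Q(\xi+t\mu)=Q(\xi)+tA+t^2Q(\mu)$. By
Lemma~\ref{lem:sums}(c), $2Q(\mu)\le\kappa:=CK(F)/|p|^2$. Lemma~\ref{lem:gd} thus
yields $H-E_0+tA+\kappa t^2/2\ge0$ for all real $t$. With $t=-y/\kappa$ this reads
\begin{equation}\label{eq:parabola}
 2\kappa(H-E_0)\ge A^2-(A-y)^2\qquad(y\in\R).
\end{equation}

For $\ell>0$ and $y\in\ell\Z$, let $\chi_y(t)=\cos(\pi(t-y)/2\ell)$ if $|t-y|\le\ell$,
and $\chi_y(t)=0$ otherwise. Then $\sum_y\chi_y^2=1$ and
$\sum_y(\chi_y')^2=(\pi/2\ell)^2$ almost everywhere. The IMS localization formula
gives
\[
 H-E_0=\sum_y\chi_y(A)(H-E_0)\chi_y(A)-\frac{\eps^2\pi^2}{8\ell^2}|\nabla A|^2 .
\]
Applying \eqref{eq:parabola} to each term, we obtain
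\[
 A^2\le2\kappa(H-E_0)+\ell^2+\frac{\kappa\eps^2\pi^2}{4\ell^2}|\nabla A|^2 .
\]
Take the expectation and optimize over $\ell$:
\[
 \la A^2\ra'\le2\kappa\Delta+\pi\eps\bigl(\kappa\,\la\bar\xi[|F'|^2]\ra'\bigr)^{1/2}.
\]
By Parseval's identity, the left side in the proposition is $L^{-2}$ times the sum
of $\la A^2\ra'$ over $p\ne0$ and both choices of $a$. We conclude with
$L^{-2}\sum_{p\ne0}|p|^{-2}\le C\log L$ and $L^{-2}\sum_{p\ne0}|p|^{-1}\le C$.
\end{proof}

The last sum is bounded because there are two transverse directions. This is where
the dimension of space enters.

\subsection{Local order on a wire}

Let $\eta_w=h_w'-1$ be the strain of wire $w$. The lower bound in the next proof is
the classical convexity argument of \cite{Ven78}.

\begin{lemma}\label{lem:energy}
For all $w$ and $x$ we have $\la|\eta_w(x)|\ra\le C\sqrt\eps$. The kinetic energy of
$\Gamma$ is at most $C\eps$ per particle.
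\end{lemma}

\begin{proof}
Let $\tilde W$ be equal to $W$ on $[1/2,\infty)$ and to the tangent of $W$ at $1/2$
on $[0,1/2]$. It is convex and decreasing, and $\tilde W(0)\le4$ by
Lemma~\ref{lem:sums}(a). For $x\ge d$ we have $v+R=W\ge\tilde W$. For $x<d$ we have
$v+R\ge8-4\ge\tilde W$. Write $g_{w,j}=x_{w,j+1}-x_{w,j}$ for the gaps and
$\phi(g)=\min\{|g-1|,|g-1|^2\}$. Since $W''\ge c$ on $[1/2,2]$, convexity gives
\[
 \tilde W(g)\ge W(1)+W'(1)(g-1)+c\,\phi(g)\qquad(g\ge0).
\]
The average of $x_{w,j+n}-x_{w,j}$ over $j=1,\dots,N$ is $n$. We use the last
inequality for the terms $n=1$ of \eqref{eq:split}, Jensen's inequality for the terms
$n\ge2$, and $Q\ge0$. With $e_0=\sum_{n\ge1}W(n)$, this gives
\begin{equation}\label{eq:lower}
 H\ge NL^2e_0-\frac{\eps^2}2\sum_{w,j}\frac{\partial^2}{\partial x_{w,j}^2}
 +c\sum_{w,j}\phi(g_{w,j}).
\end{equation}

For an upper bound on $E_0$, fix an even normalized $\chi\in C_c^\infty(-\frac14,\frac14)$.
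On each wire take the (anti)symmetrized product of the orbitals
$\eps^{-1/4}\chi((x-j)/\sqrt\eps)$, $j=1,\dots,N$, all with the same spin. The
supports are disjoint, so the particles sit at $j+u_{w,j}$, where the $u_{w,j}$ are
independent, identically distributed, centered and bounded by $\sqrt\eps/4$. The
kinetic energy is $C\eps$ per particle. By Taylor's formula and $W''\le Cx^{-3}$, the
mean of $(v+R)(x_{w,j+n}-x_{w,j})$ is at most $W(n)+C\eps n^{-3}$. The variables
$\hat\xi_w(k)$, $w\in\Lambda$, are independent and identically distributed, with
variance at most $Nk^2\eps$. As $\cE(z,0)=0$, formula \eqref{eq:Qp} and
Lemma~\ref{lem:sums}(c) bound the mean of $Q$ by
\[
 \frac{L^2\eps}2\sum_{k\ne0}k^2\sup_p\cE(|k|D,p)
 \le CL^2\eps\sum_{k\ne0}e^{-|k|/2}\le CNL^2\eps .
\]
Hence $E_0\le NL^2(e_0+C\eps)$.

Comparison with \eqref{eq:lower} proves the kinetic energy bound and
$\la\sum_{j=1}^N\phi(g_{w,j})\ra\le CN\eps$. Finally,
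$\int_0^N|\eta_w|=\sum_{j=1}^N|g_{w,j}-1|$ and $|g-1|\le\sqrt\eps+\phi(g)/\sqrt\eps$.
The bound on $\la|\eta_w(x)|\ra$ follows by translation invariance.
\end{proof}

Proposition~\ref{prop:ir} concerns smooth linear statistics, so we have to express
the phase in terms of these. Fix once and for all two Schwartz functions $\psi$ and
$b$ such that
\begin{itemize}
\item $\hat\psi$ is supported in $[\pi,3\pi]$ and $\hat\psi(2\pi)=1$;
\item $b$ is real and even, $\hat b$ is supported in $[-1,1]$ and $\hat b(0)=1$.
\end{itemize}
Put $b_D(x)=D^{-1}b(x/D)$ and, for $y>0$, $f_y=\mathbf 1_{[0,y]}*b_D$. Thus
$\xi_w(f_y)$ is a smoothed count of the particles in $[0,y]$. Finally, let
\[
 Y_w(y)=(\psi*\xi_w)(y).
\]

\begin{lemma}\label{lem:phase}
\begin{enumerate}
\item[(a)] For every Schwartz function $f$,
\[
 \Bigl\la\Bigl|\xi_w(f)-\sum_{j\in\Z}f(j-h_w(0))\Bigr|\Bigr\ra
 \le C\sqrt\eps\int\bigl(|f|+|f'|+|xf''|\bigr)\dd x .
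\]
\item[(b)] For every $y$ we have $\la|Y_w(y)-\zeta_w(y)|\ra\le C\sqrt\eps$.
\item[(c)] For every $y>0$ we have $\la|\xi_w(f_y)-h_w(y)+h_w(0)|\ra\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $w$. Let $P(t)=t-\lfloor t\rfloor-\frac12$ and let $S$ be a
primitive of $P$. Then $S$ is $1$-periodic and Lipschitz. As distributions,
\begin{equation}\label{eq:saw}
 \xi=h'-(P\circ h)',\qquad P\circ h=(S\circ h)'-\eta\cdot P\circ h .
\end{equation}
Let $h^0(x)=h(0)+x$, which is the labelling field of the lattice $\Z-h(0)$. By
Lemma~\ref{lem:energy},
\begin{equation}\label{eq:affine}
 \la|h(x)-h^0(x)|\ra\le C\sqrt\eps\,|x| .
\end{equation}

(a) By \eqref{eq:saw},
\[
 \xi(f)=\int f+\int\bigl(f-f'\cdot P\circ h\bigr)\eta-\int f''\cdot S\circ h .
\]
The same identity for the lattice reads
$\sum_jf(j-h(0))=\int f-\int f''\cdot S\circ h^0$. Subtract, and use
Lemma~\ref{lem:energy} and \eqref{eq:affine}.

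(b) By translation invariance we may take $y=0$. Apply (a) to $f(x)=\psi(-x)$.
Poisson's formula gives $\sum_j\psi(h(0)-j)=e^{2\pi ih(0)}$.

(c) By \eqref{eq:saw}, $\xi(f_y)=Z(y)-Z(0)$ with $Z=b_D*(h-P\circ h)$. By translation
invariance it suffices to bound $\la|Z(0)-h(0)|\ra$. We have $b_D*h^0=h^0$, because
$b$ is even with integral one. We also have $b_D'*(S\circ h^0)=0$, because the
Fourier transform of $b_D'$ vanishes on $2\pi\Z$. Therefore
\[
 Z-h^0=b_D*(h-h^0)-b_D'*(S\circ h-S\circ h^0)+b_D*(\eta\cdot P\circ h).
\]
At the origin, the mean modulus of the right side is at most
\[
 C\sqrt\eps\int\bigl(|xb_D|+|xb_D'|+|b_D|\bigr)\dd x\le CD\sqrt\eps. \qedhere
\]
\end{proof}

\section{Symmetry breaking}\label{sec:sb}

We shall use the following identity for a real Lipschitz function $\Phi$ of the
configuration, symmetric in the particles of each wire:
\begin{equation}\label{eq:gsr}
 \Tr\Phi\Gamma\Phi\,(H-E_0)=\frac{\eps^2}2\la|\nabla\Phi|^2\ra .
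\end{equation}
It follows by testing the eigenvalue equation of a ground state $\Psi$ against
$\Phi^2\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:lro}]
We may take $x=0$. Let $X=\lceil e^{3\pi D}\rceil$, so that $X\le N$. For
$y=1,\dots,X$ define
\[
 \theta_y=\bar\xi(f_y).
\]
This is the common profile mentioned in the introduction.

\emph{Step 1: every wire follows the profile.} Apply Proposition~\ref{prop:ir} to the
state $\Gamma$ and to $F(x)=e^{-ikx}$. Here $\Delta=0$, $K(F)=Ne^{2|k|D}$ and
$\bar\xi[|F'|^2]=Nk^2$. Since $\Gamma$ is invariant under the translations of
$\Lambda$, for each $w$ we get
\[
 \bigl\la|\xi_w[F]-\bar\xi[F]|^2\bigr\ra\le C\eps N|k|e^{|k|D}.
\]
Different $k$ give orthogonal variables, by invariance under translations along the
wires. The function $\hat f_y$ vanishes for $|k|>1/D$, and
$|\hat f_y(k)|\le C\min\{y,|k|^{-1}\}$. Hence, for $1\le y\le X$,
\[
 \bigl\la|\xi_w(f_y)-\theta_y|^2\bigr\ra
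 \le\frac{C\eps}N\sum_{0<|k|\le1}|k|\min\{y^2,k^{-2}\}
 \le C\eps(1+\log y)\le C\eps D .
\]
With Lemma~\ref{lem:phase}(c) this gives
$\la|h_w(y)-h_w(0)-\theta_y|\ra\le C\delta$. With Lemma~\ref{lem:phase}(b) we deduce
\begin{equation}\label{eq:follow}
 \bigl\la|e^{-2\pi i\theta_y}Y_w(y)-\zeta_w(0)|\bigr\ra\le C\delta
 \qquad(y=1,\dots,X).
\end{equation}

\emph{Step 2: localizing the profile.} The profile is random, whereas
Proposition~\ref{prop:ir} needs a deterministic test function. But the profile is an
average over $L^2$ wires, so fixing it costs very little energy.

Let $M=\lceil\eps^{-1/2}\rceil+1$. For $a\in M^{-1}\Z/\Z$ and $t\in\R/\Z$, put
$\chi_a(t)=\cos(\frac\pi2M\operatorname{dist}(t,a))$ if
$\operatorname{dist}(t,a)\le1/M$, and $\chi_a(t)=0$ otherwise. For
$\alpha\in(M^{-1}\Z/\Z)^X$ let
\[
 \Phi_\alpha=\prod_{y=1}^X\chi_{\alpha_y}(\theta_y).
\]
Then $\sum_\alpha\Phi_\alpha^2=1$ and
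$\sum_\alpha|\nabla\Phi_\alpha|^2\le(\pi M/2)^2\sum_y|\nabla\theta_y|^2$, where the
cross terms cancel because $\sum_a\chi_a\chi_a'=0$. Since
$f_y'=b_D-b_D(\cdot-y)$ and each wire has density one,
\[
 \la|\nabla\theta_y|^2\ra=\frac1{L^2}\int_0^N|(f_y^{\per})'|^2\dd x\le\frac C{L^2}.
\]
Let $\pi_\alpha=\la\Phi_\alpha^2\ra$. If $\pi_\alpha>0$, let $\la\cdot\ra_\alpha$ be the
state $\Phi_\alpha\Gamma\Phi_\alpha/\pi_\alpha$ and $\Delta_\alpha$ its excess energy.
By \eqref{eq:gsr},
\begin{equation}\label{eq:cost}
 \sum_\alpha\pi_\alpha\Delta_\alpha\le\frac{C\eps^2M^2X}{L^2}\le\frac{C\eps X}{L^2}.
\end{equation}

\emph{Step 3: the wires have the same phase.} Define the deterministic functions
\[
 F_\alpha(x)=\frac1X\sum_{y=1}^Xe^{-2\pi i\alpha_y}\psi^{\per}(y-x),
 \quad\text{so that}\quad
 \xi_w[F_\alpha]=\frac1X\sum_{y=1}^Xe^{-2\pi i\alpha_y}Y_w(y).
\]
Wherever $\Phi_\alpha\ne0$, we have $|\xi_w[F_\alpha]-\zeta_w(0)|\le r_w$ with
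\[
 r_w=\frac1X\sum_{y=1}^X\Bigl(|e^{-2\pi i\theta_y}Y_w(y)-\zeta_w(0)|
 +\frac{2\pi}M|Y_w(y)|\Bigr).
\]
This variable does not depend on $\alpha$. By \eqref{eq:follow} and
$\la|Y_w(y)|\ra\le\int|\psi|$, it satisfies $\la r_w\ra\le C\delta$.

Both $|F_\alpha|$ and $|F_\alpha'|$ are bounded by
\[
 G(x)=\frac1X\sum_{y=1}^X\sum_{m\in\Z}\bigl(|\psi|+|\psi'|\bigr)(y+mN-x).
\]
The integers $y+mN$ are distinct because $X\le N$, so $G\le C/X$. Also
$\int_0^NG\le C$, and hence $\int_0^NG^2\le C/X$. Since $\hat F_\alpha(k)=0$ for
$|k|>3\pi$, Parseval's identity gives $K(F_\alpha)\le Ce^{6\pi D}/X$. Moreover,
\[
 \sum_\alpha\pi_\alpha\bigl\la\bar\xi[|F_\alpha'|^2]\bigr\ra_\alpha
 \le\bigl\la\bar\xi[G^2]\bigr\ra=\int_0^NG^2\le\frac CX .
\]
Apply Proposition~\ref{prop:ir} to $\la\cdot\ra_\alpha$ and $F_\alpha$, and average
over $\alpha$. Using \eqref{eq:cost} and the concavity of the square root, we find
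\[
 \sum_\alpha\frac{\pi_\alpha}{L^2}\sum_w
 \bigl\la|\xi_w[F_\alpha]-\bar\xi[F_\alpha]|^2\bigr\ra_\alpha
 \le C\eps\,\frac{e^{6\pi D}\log L}{L^2}+C\eps\,\frac{e^{3\pi D}}X\le C\eps,
\]
because $L\ge e^{20D}\ge e^{6\pi D}$.

Wherever $\Phi_\alpha\ne0$,
\[
 |\zeta_w(0)-\bar\zeta(0)|\le|\xi_w[F_\alpha]-\bar\xi[F_\alpha]|+r_w+\bar r .
\]
Multiply by $\Phi_\alpha^2$, sum over $\alpha$, average over $w$ and take the
expectation. By the Cauchy--Schwarz inequality,
\[
 \frac1{L^2}\sum_w\la|\zeta_w(0)-\bar\zeta(0)|\ra\le C\sqrt\eps+C\delta\le C\delta .
\]
All terms on the left are equal, and the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sb}]
In finite volume each $\xi_w$ has intensity one, and under $\nu$ it has intensity at
most one. The tails of a Schwartz function $f$ therefore contribute uniformly little
to $\xi_w(f)$. So any finitely many variables $\xi_w(f)$ converge jointly in law
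along the sequence that defines $\nu$. By Fatou's lemma, upper bounds on
expectations of nonnegative continuous functions of these variables pass to the
limit. In this way Theorem~\ref{thm:lro} and Lemma~\ref{lem:phase}(b) give
\[
 \E|Y_w(0)-Y_{w'}(0)|\le C\delta,\qquad \E\bigl||Y_w(0)|-1\bigr|\le C\delta
 \qquad(w,w'\in\Z^2).
\]
Set $Y^\omega=\psi*m^\omega$. Then $Y^\omega(0)=\E[Y_0(0)\mid\cI]$, which by the
ergodic theorem is the $L^1$ limit of the averages of $Y_{w'}(0)$ over large squares.
Consequently
\begin{equation}\label{eq:frozen}
 \E|Y_w(0)-Y^\omega(0)|\le C\delta,\qquad\E\bigl||Y^\omega(0)|-1\bigr|\le C\delta .
\end{equation}

(i) Define $u$ by $Y^\omega(0)=|Y^\omega(0)|e^{-2\pi iu}$, with $u=0$ if
$Y^\omega(0)=0$. By \eqref{eq:frozen}, $\E|Y_w(0)-e^{-2\pi iu}|\le C\delta$. The function
$e^{2\pi it}\mapsto\sum_j\varphi(j-t)$ is Lipschitz on the unit circle. Extend it to a
Lipschitz function $\varphi^\sharp$ on $\mathbb C$. Lemma~\ref{lem:phase}(a) and (b)
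give $\la|\xi_w(\varphi)-\varphi^\sharp(Y_w(0))|\ra\le C_\varphi\sqrt\eps$, and this
bound passes to the limit. Since $\varphi^\sharp(e^{-2\pi iu})=\sum_j\varphi(u+j)$,
part (i) follows.

(ii) Let $\psi_1=\psi'-2\pi i\psi$. Its Fourier transform vanishes on $2\pi\Z$, so
its lattice sums are zero. Lemma~\ref{lem:phase}(a) then gives
$\E|(\psi_1*\xi_0)(s)|\le C\sqrt\eps$ for every $s$. By Jensen's inequality the same
bound holds with $m^\omega$ in place of $\xi_0$. Together with \eqref{eq:frozen} and
Markov's inequality, this shows that with probability at least $1-C\delta$,
\[
 |Y^\omega(0)|\ge\frac12\qquad\text{and}\qquad
 \int_0^1|(\psi_1*m^\omega)(s)|\dd s\le\frac14 .
\]
Fix such a phase. The derivative of $e^{-2\pi is}Y^\omega(s)$ is
$e^{-2\pi is}(\psi_1*m^\omega)(s)$. Thus, for $1/4\le s\le3/4$,
\[
 |Y^\omega(s)-Y^\omega(0)|\ge|e^{2\pi is}-1|\,|Y^\omega(0)|-\frac14
 \ge\frac{\sqrt2}2-\frac14>0,
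\]
and $s$ is not a period of $m^\omega$. Every $s$ with $0<|s|\le3/4$ has an integer
multiple in $[1/4,3/4]$, so it is not a period either. It follows that $\nu^\omega$
and $\nu^\omega\circ\tau_s$ are distinct. Both are $\Z^2$-ergodic, so they are
mutually singular.
\end{proof}

\section{Reduced density matrices}\label{sec:rdm}

The construction of low-lying states from long-range order goes back to
\cite{HvL88,KT94}. It is simple here because the order parameter is a multiplication
operator.

\begin{proof}[Proof of Theorem~\ref{thm:rdm}]
Let $\bar Y=L^{-2}\sum_wY_w(0)$ and
\[
 \Phi=\min\bigl\{1,\;4(\re\bar Y-\tfrac12)_+\bigr\}.
\]
Theorem~\ref{thm:lro} and Lemma~\ref{lem:phase}(b) give
$\la|\bar Y-\zeta_0(0)|\ra\le C\delta$. Since $\zeta_0(0)$ is uniform on the unit
circle, the event $\re\zeta_0(0)\ge7/8$ has probability greater than $1/7$. If $c_0$
is small enough, the event $\re\bar Y\ge3/4$ thus has probability at least $1/10$, and
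so $\la\Phi^2\ra\ge1/10$. Define
\[
 \Gamma'_{N,L}=\Phi\Gamma\Phi/\la\Phi^2\ra .
\]
This state is invariant under the translations of $\Lambda$. We have
$\la|\nabla\Phi|^2\ra\le16L^{-2}\int_0^N|(\psi^{\per})'|^2\le CL^{-2}$, and
\eqref{eq:lowlying} follows from \eqref{eq:gsr}.

Since $0\le\Phi\le1$ and $\Gamma$ has density one, $\gamma(x;x)\le10$. Since
$\re\bar Y\ge1/2$ wherever $\Phi\ne0$, and all wires have the same density,
\begin{equation}\label{eq:harmonic}
 \re\int_\R\psi(-x)\,\gamma(x;x)\dd x\ge\frac12 .
\end{equation}

It remains to prove compactness. Let $a_\varsigma(x)$ annihilate a particle of spin
$\varsigma$ at the point $x$ of the wire $w=0$. Then $\gamma(x;y)$ is the
Hilbert--Schmidt inner product of the values at $y$ and $x$ of the function
$\mathbf a(x)=(a_\varsigma(x)\,(\Gamma'_{N,L})^{1/2})_\varsigma$. We have
$\|\mathbf a(x)\|^2=\gamma(x;x)\le10$, while $\frac12\eps^2\|\mathbf a'(x)\|^2$ is the
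kinetic energy density of $\Gamma'_{N,L}$ on that wire. In the state $\Gamma$ the
kinetic energy density is constant, and it is at most $C\eps$ by
Lemma~\ref{lem:energy}. For any coordinate derivative $\partial$ and any wave
function $\Psi$,
\[
 |\partial(\Phi\Psi)|^2\le2|\partial\Psi|^2+C|\Psi|^2 .
\]
Hence $\|\mathbf a'(x)\|^2\le C/\eps$ for almost every $x$. The kernels $\gamma$ are
therefore bounded and Lipschitz, uniformly in $N$ and $L$, and the
Arzel\`a--Ascoli theorem provides locally uniformly convergent subsequences.

By dominated convergence, every limit satisfies \eqref{eq:harmonic}. A constant
density would make the left side vanish, because $\int\psi=\hat\psi(0)=0$.
\end{proof}

\appendix
\section{Alternating lattice sums}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
For $t>0$ and $y=e^{-t}$, Jacobi's triple product reads
\[
 \Theta_t(p):=\sum_{n\in\Z}(-1)^ne^{-tn^2}\cos(np)
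 =\prod_{j\ge1}(1-y^{2j})\bigl(1-2y^{2j-1}\cos p+y^{4j-2}\bigr).
\]
The product shows that $0<\Theta_t(0)<1$. Comparing the factors one by one, it also
shows that
\begin{equation}\label{eq:theta}
 \Theta_t(p)\ge\Theta_t(0)\bigl(1+2y(1-\cos p)\bigr).
\end{equation}
The alternating series gives $\Theta_t(0)\ge1-2y$. We also use the formulas
\begin{equation}\label{eq:gauss}
 \frac1{|x|}=\int_0^\infty e^{-tx^2}\frac{\mathrm dt}{\sqrt{\pi t}},\qquad
 2K_0(zr)=\int_0^\infty e^{-z^2/4t-tr^2}\,\frac{\mathrm dt}t .
\end{equation}

(a) Let $\lambda(t)=\Theta_{tD^2}(0)^2=\sum_{n\in\Z^2}\sigma_ne^{-tD^2|n|^2}$. Then
$0\le\lambda\le1$ and $1-\lambda(t)\le4e^{-tD^2}$. Poisson summation gives
$\lambda(t)=\frac\pi{tD^2}\sum_Ge^{-|G|^2/4t}$, with $G$ as in the definition of $W$.
Integrating term by term, we obtain
\[
 W(x)=\int_0^\infty\lambda(t)e^{-tx^2}\frac{\mathrm dt}{\sqrt{\pi t}},\qquad
 R(x)=-\int_0^\infty(1-\lambda(t))e^{-tx^2}\frac{\mathrm dt}{\sqrt{\pi t}} .
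\]
Hence $-4/D\le R\le0$. Differentiating under the integral and using $\lambda\le1$
gives the upper bounds on $W$, $|W'|$ and $W''$. For the lower bound, write
$W''(x)=2\pi D^{-2}\sum_G|G|e^{-|G|x}$ and keep only the vectors $G\in[\pi,3\pi]^2$.
There are at least $\lfloor D\rfloor^2\ge D^2/4$ of them.

(b) The integral for $R$ shows that $R$ is smooth and that
$|R''(x)|\le C(1+|x|)^{-3}$. By \eqref{eq:gauss}, the Fourier transform of $R''$ at
$k\ne0$ is
\[
 -k^2\int_0^\infty(\lambda(t)-1)e^{-k^2/4t}\,\frac{\mathrm dt}t=-k^2\hat R(k),
\]
and it vanishes at $k=0$. By Poisson's formula, the smooth periodic functions
\[
 \frac1N\sum_{k\ne0}\hat R(k)e^{ikx}\qquad\text{and}\qquad
 R(x)+\sum_{m\ne0}\bigl(R(x+mN)+|mN|^{-1}\bigr)
\]
have the same second derivative. So they differ by a constant. Adding $v^{\per}$
proves the claim.

(c) By \eqref{eq:gauss},
\[
 \cE(z,p)=\int_0^\infty e^{-z^2/4t}
 \bigl(\Theta_t(p_1)\Theta_t(p_2)-\Theta_t(0)^2\bigr)\frac{\mathrm dt}t .
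\]
By \eqref{eq:theta} the bracket is nonnegative, and for $t\ge1$ it is at least
$ce^{-t}|p|^2$. Restricting the integral to $1+z\le t\le2+z$ gives
\[
 \cE(z,p)\ge c\,e^{-5z/4}(2+z)^{-1}|p|^2\ge c\,e^{-2z}|p|^2 .
\]
For the upper bound, $K_0(r)\le Cr^{-1/2}e^{-r}$ yields
\[
 \cE(z,p)\le4\sum_{n\ne0}K_0(z|n|)
 \le Ce^{-z/2}\sum_{n\ne0}\frac{e^{-z|n|/2}}{\sqrt{z|n|}}\le Cz^{-2}e^{-z/2}. \qedhere
\]
\end{proof}

\end{document}
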